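# Branched projective structures with a prescribed branching divisor: irreducibility, singularities and topology

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a compact Riemann surface of genus $g\ge2$ and let $S$ be any effective divisor on $X$. We prove that the branched projective structures on $X$ with branching divisor $S$ form a reduced complete intersection of dimension $3g-3$. It is irreducible and normal, except when $g=2$ and $S$ is a sum of canonical divisors; then it has exactly two components. Its singular locus has dimension at most $g$, and this is sharp. The space is $(2g-4)$-connected, and its holonomy map is generically a Lagrangian immersion.

## 1. Introduction

Let $X$ be a compact connected Riemann surface of genus $g\geq 2$, with canonical bundle $K$ and tangent bundle $T$. Fix distinct points $p_1,\dots,p_d$ and integers $n_i\ge1$, and put
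$$S=\sum n_ip_i,\qquad D=\sum p_i .$$
Let $\mathcal P_S$ be the space of branched projective structures on $X$ with branching divisor $S$. It is cut out by $d$ classical polynomial equations in an affine space $\mathbb A_S$ over $H^0(K^2(D))$, of dimension $3g-3+d$ (see §2). We give it this scheme structure.

### Previous results

Mandelbaum [Ma] introduced $\mathcal P_S$ and showed that it is a nonempty affine variety for certain classes of divisors. Biswas, Dumitrescu and Gupta [BDG] treated reduced $S$ of even degree $d\ne2g-2$. They showed that $\mathcal P_S$ has codimension $d$ at a generic point in an affine space over $H^0(K^2(S))$.

For even $\deg S<2g-2$, the associated flat connections form Lagrangian affine spaces $\mathbb C^{3g-3}$ [Si, CW]. The case of $3g-3$ simple branch points is studied in [Iw, Di]. Billon decomposed $\mathcal P_S$ into affine spaces over $H^0(K^2(-S))$ [Bi1], and studied the singularities of the larger moduli space in which $X$ and $S$ vary [Bi2].

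For unbounded degree, the strongest result I know is due to Dimakis, Dinh and Xu [DDX, Theorem 1.1(b)], who work in every rank. In rank two, for reduced $S$ of even degree, they show that the associated locus of irreducible connections is nonempty and generically coisotropic. For *generic* such $S$, it is generically Lagrangian.

### Results

We make no assumption on the degree, parity, multiplicities or position of $S$.

**Theorem A.**

1. $\mathcal P_S$ is a nonempty reduced complete intersection in $\mathbb A_S$, of pure dimension $3g-3$. It has a finite flat map of degree $\prod(n_i+1)$ onto $H^0(K^2)$.
2. $\mathcal P_S$ is irreducible and normal, unless $g=2$ and $S$ is a sum of effective canonical divisors.
3. In the exceptional case $\mathcal P_S$ has exactly two irreducible components. One consists of the structures invariant under the hyperelliptic involution.

Define
$$\tau(S)=\max\{h^0(2K-E):\ 0<E\le S,\ h^0(E-K)>0\},$$
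with $\tau(S)=0$ if there is no such $E$. Then $\tau(S)\le g$.

**Theorem B.**

1. We have $\dim\operatorname{Sing}\mathcal P_S\le\tau(S)\le g$. The dimension equals $g$ if $S$ is a canonical divisor.
2. $\mathcal P_S$ is $(3g-4-\tau(S))$-connected. In particular, it is $(2g-4)$-connected.
3. For any $X$, any multiplicities and general points $p_i$, we have $\tau(S)=0$. Whenever $\tau(S)=0$, the variety $\mathcal P_S$ has finitely many singular points and is homotopy equivalent to a (possibly trivial) wedge of $(3g-3)$-spheres.

**Theorem C.** At every smooth point of $\mathcal P_S$, with holonomy $\rho$, the differential of the holonomy map into $H^1(X,\operatorname{ad}\rho)$ is injective and has isotropic image. On a dense open subset of $\mathcal P_S$, the holonomy is irreducible and this image is Lagrangian.

Theorem A(1) extends the codimension statement of [BDG] to every divisor and every point. Its degree count is an easy analogue of a Bézout argument of Eremenko and Tarasov on the sphere [ET]. The main new results are Theorem A(2), A(3) and Theorem B. Theorem C removes the hypotheses "generic", "reduced" and "of even degree" from the rank two Lagrangian statement of [DDX].

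The hypothesis $g\ge2$ is necessary, although [BDG] allows $g=1$. On an elliptic curve with $S=[p]+[-p]$ and $p\ne -p$, every member of the plane $\mathbb A_S$ is even. The two equations then coincide, so the codimension is $1$ rather than $2$. For genus one see [CWW].

The idea of the proof is as follows. A singular point of $\mathcal P_S$ carries a distinguished meromorphic vector field $v$. If singular points escape to infinity in the direction of a quadratic differential $q$, then in the limit $qv$ is a holomorphic $1$-form. Few $q$ allow this.

Indices of sequences are suppressed throughout.

## 2. The local equations

We use the charts $z$ of the uniformizing projective structure of $X$. A branched structure with developing map $\varphi$ is determined by the meromorphic quadratic differential $u=-\frac12\{\varphi,z\}\,dz^2$. The map $\varphi$ is a ratio of two solutions of $\psi''=u\psi$. At a branch point of order $n$,
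$$u=\frac{n(n+2)}{4z^2}+\sum_{j\ge-1}u_jz^j. \tag{1}$$
We call $a=u_{-1}$ the *residue*. The space $\mathbb A_S$ consists of the $u$ that are holomorphic off $D$ and have the form (1), with $n=n_i$, at each $p_i$.

For $u$ as in (1), put $b_0=1$ and define
$$k(k-n-1)b_k=\sum_{j=-1}^{k-2}u_jb_{k-2-j}\quad(1\le k\le n),\qquad \Phi_n(u)=\sum_{j=-1}^{n-1}u_jb_{n-1-j}.$$
The truncated Frobenius series $\psi=z^{-n/2}\sum_{k=0}^nb_kz^k$ satisfies
$$\psi''-u\psi=-\Phi_n(u)\,z^{n/2-1}+O(z^{n/2}).\tag{2}$$
By the Frobenius method, $u$ defines a branch point exactly when $\Phi_n(u)=0$. In that case there are solutions
$$\psi_1=\psi+O(z^{n/2+1}),\qquad \psi_2=z^{n/2+1}(1+O(z)).$$
Let $F_i$ denote $\Phi_{n_i}$ computed at $p_i$. Thus $\mathcal P_S=\{F_1=\dots=F_d=0\}\subset\mathbb A_S$.

The polynomial $\Phi_n(a,u_0,\dots,u_{n-1})$ is homogeneous of weight $n+1$ when $u_j$ has weight $j+2$. It equals $u_{n-1}$ plus a polynomial in the other variables.

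Let $w=w(u)=z^{-n}+\cdots$ be the sum of the terms of $\psi^2$ of degree $\le0$. We write $w_i$ for this Laurent polynomial at $p_i$. For a vector field $v$ and a quadratic differential $u$, put
$$L(u,v)=4uv'+2u'v,\qquad \Lambda_uv=v'''-L(u,v).$$
Both are quadratic differentials. The first is twice the Lie derivative, so it can be computed in any coordinate. We write $\alpha\equiv\beta$ when $\alpha-\beta$ has at most simple poles.

**Lemma 1.** Let $u$ be as in (1), and let $\delta=O(z^{-1})$.

(a) $\Phi_n(a,\lambda^2,0,\dots,0)=\dfrac{(-1)^n}{(n!)^2}\displaystyle\prod_{k=0}^n\bigl(a-(n-2k)\lambda\bigr)$.

(b) $(d\Phi_n)_u(\delta)=\operatorname{Res}(w\delta)$.

(c) $\Lambda_uw\equiv2(n+1)\Phi_n(u)z^{-2}$. If $h=O(z)$, then $\Lambda_uh\equiv0$ and $L(\delta,h)\equiv0$.

*Proof.* (a) Take $u_0=\lambda^2$ and $u_j=0$ for $j>0$. Substituting $z^{-n/2}e^{\lambda z}\sum h_kz^k$ in the differential equation gives
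$$(k+1)(k-n)h_{k+1}=(a+(n-2k)\lambda)h_k .$$
A solution with $h_0=1$ exists exactly when the stated product vanishes. For $\lambda\neq0$ this gives $n+1$ distinct roots in $a$. The recursion for the $b_k$ gives the coefficient of $a^{n+1}$.

(b) Let a dot denote the derivative in the direction $\delta$, so $\dot\psi=O(z^{1-n/2})$. Multiply the dotted form of (2) by $\psi$ and subtract $\dot\psi$ times (2). This gives
$$(\psi\dot\psi'-\dot\psi\psi')'-\delta\psi^2=-\dot\Phi_nz^{-1}+O(1).$$
Take residues.

(c) The assertions about $h$ follow by direct computation. With $e=\psi''-u\psi$ we have $\Lambda_u(\psi^2)=2\psi e'+6\psi'e$. Now use (2) and $\psi^2-w=O(z)$. ∎

**Lemma 2.**

(a) If $q$ is a holomorphic germ, $v$ is a meromorphic germ and $L(q,v)\equiv0$, then $qv$ is holomorphic.

Now take a sequence of $u$ with $\Phi_n(u)=0$, and complex numbers $t\to\infty$, such that $u_j/t\to q_j$ for $-1\le j\le n-1$. Put $q=\sum q_jz^j$.

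(b) We have $a=O(|t|^{1/2})$, so $q$ is holomorphic. If $q_0=0$, then $a=o(|t|^{1/2})$. If $q_0\ne0$, then $a=m\sqrt{u_0}+O(1)$ with integers $|m|\le n$.

(c) If scalar multiples $c\,w(u)$ converge to $w^\infty$, then $qw^\infty$ is holomorphic.

*Proof.* (a) Suppose $q=z^m+\cdots$ and $v=z^{-k}+\cdots$ with $k>m$. Then $L(q,v)=(2m-4k)z^{m-k-1}+\cdots$ has a pole of order at least $2$.

(b) Put $\hbar=t^{-1/2}$. By homogeneity, $\Phi_n(\hbar a,\hbar^2u_0,\hbar^3u_1,\dots)=0$. Here $\hbar^2u_0\to q_0$, and $\hbar^{j+2}u_j=O(\hbar)$ for $j\ge1$. Since $\Phi_n$ is monic in $a$ up to a constant, $\hbar a$ is bounded. Lemma 1(a) now gives
$$\prod_k\bigl(\hbar a-(n-2k)\hbar\sqrt{u_0}\bigr)=O(\hbar).$$
If $q_0=0$, this forces $\hbar a\to0$. If $q_0\ne0$, all factors but one are bounded away from zero, so that one is $O(\hbar)$.

(c) Neither $w$ nor $\Phi_n$ involves $u_j$ for $j\ge n$, so we may set those coefficients to zero. Lemma 1(c) gives $t^{-1}\Lambda_u(cw)\equiv0$. In the limit $L(q,w^\infty)\equiv0$, and (a) applies. ∎

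## 3. A general structure theorem

We will also need subfamilies of $\mathbb A_S$, so we work in greater generality. Let $\mathbb A$ be a finite-dimensional affine space of meromorphic quadratic differentials having the form (1) at each $p_i$. Other poles are allowed. Let $W$ be the underlying vector space. Let $V\subset W$ be the kernel of the residue map $(a_1,\dots,a_d):W\to\mathbb C^d$, and put $N=\dim V$.

A divisor $0<E\le S$ is *deficient* if the restriction $V\to H^0(K^2|_E)$ is not onto. Write $V(-E)$ for its kernel. Let $\tau(\mathbb A)$ be the largest $\dim V(-E)$ over deficient $E$, or $0$ if there are none.

Call $\mathbb A$ *admissible* if the residue map is onto and no single point $p_i$ is deficient. We assume this, and put
$$Z=\{F_1=\dots=F_d=0\}\subset\mathbb A.$$
Choose $u^\circ\in\mathbb A$ with zero residues, and $e_i\in W$ with $a_j(e_i)=\delta_{ij}$. The formula
$$u=u^\circ+\sum a_ie_i+\pi(u)\tag{3}$$
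defines a projection $\pi:\mathbb A\to V$.

Let $J=\prod\mathbb C^{n_i+1}$ be the space of coefficients $(u_{-1},\dots,u_{n_i-1})$ at all the $p_i$. The equations $F_i=0$ define a closed submanifold $M\subset J$ isomorphic to $\mathbb C^{\deg S}$.

**Lemma 3.** Suppose that $u\in M$, that $t\to\infty$, and that $u/t$ converges to the image in $J$ of some $q\in W$. Suppose that conormal vectors to $M$ at $u$ converge to a nonzero covector annihilating $W$. Then $q\in V(-E)$ for some deficient $E$.

*Proof.* Lemma 2(b) gives $q\in V$. By Lemma 1(b), the limit covector is
$$\delta\mapsto\sum\operatorname{Res}_{p_i}(w_i^\infty\delta),\qquad w_i^\infty=\lim c_iw_i .$$
Let $E\le S$ be the polar divisor of the collection $(w_i^\infty)$. By Lemma 2(c), $q$ vanishes on $E$.

If $E=0$, the covector is a nontrivial relation among the residues on $W$, contrary to admissibility. So $E>0$. The polar parts of the $w_i^\infty$ then give a nonzero functional on $H^0(K^2|_E)$ that annihilates the image of $V$. ∎

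Call two irreducible components *adjacent* if they meet in codimension one. A *limit direction* of $\Sigma\subset Z$ is a limit of $u/t$ with $u\in\Sigma$ and $t\to\infty$.

**Proposition 4.**

1. $Z$ is a reduced complete intersection of pure dimension $N$. The map $\pi:Z\to V$ is finite and flat of degree $\prod(n_i+1)$.
2. Any two components of $Z$ are joined by a chain of adjacent components. If $\dim\operatorname{Sing}Z\le N-2$, then $Z$ is irreducible and normal.
3. Let $\Sigma\subset\operatorname{Sing}Z$ be closed and irreducible of positive dimension. Its limit directions form a cone in $V$ of pure dimension $\dim\Sigma$, contained in the union of the $V(-E)$ with $E$ deficient. In particular, $\dim\operatorname{Sing}Z\le\tau(\mathbb A)$.

*Proof.* (1) Use the coordinates $a_i$ and $q=\pi(u)$, with weights $1$ and $2$ respectively. By (3), each $u_j$ with $j\ge0$ is a Taylor coefficient of $q$ plus an affine function of the $a_i$. It therefore has weight at most $2$, which is less than $j+2$ when $j\ge1$. By Lemma 1(a), up to a nonzero constant,
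$$F_i=\prod_{k=0}^{n_i}\Bigl(a_i-(n_i-2k)\sqrt{q(p_i)}\Bigr)+(\text{terms of weight}\le n_i).\tag{4}$$

Homogenize with a variable $\hbar$ of weight $1$, as in the usual degeneration of connections to Higgs fields. The resulting polynomials $\widetilde F_i$ define a weighted cone $\widetilde Z\subset\mathbb C^d\times V\times\mathbb C$, with
$$\widetilde Z\cap\{\hbar\ne0\}\cong Z\times\mathbb C^*.$$
Modulo $q$ and $\hbar$, the polynomial $\widetilde F_i$ is a nonzero multiple of $a_i^{n_i+1}$. So the $\widetilde F_i$, the coordinates of $q$ and $\hbar$ form a homogeneous system of parameters. Hence $\mathbb C[\widetilde Z]$ is free of rank $\prod(n_i+1)$ over $\mathbb C[V\times\mathbb C]$.

By (4), the fibre over $(q,0)$ consists of $\prod(n_i+1)$ distinct points whenever all $q(p_i)\ne0$. The open subset of $V\times\mathbb C$ over which $\widetilde Z$ is étale thus meets $\{\hbar=0\}$. Being $\mathbb C^*$-invariant, it also meets $\{\hbar=1\}$. A flat, generically étale cover of an integral variety is reduced. So $\widetilde Z$ and $Z$ are reduced, which proves (1).

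(2) By flatness, the components of $\widetilde Z$ correspond bijectively to those of $Z$. Also by flatness, each component of $\widetilde Z\cap\{\hbar=0\}$ dominates $V$, so $\widetilde Z$ is smooth at its generic point. Adjacent components of $\widetilde Z$ therefore correspond to adjacent components of $Z$.

The cone $\widetilde Z$ is connected and Cohen–Macaulay. By Hartshorne's theorem [Ei, Theorem 18.12], such a scheme is connected in codimension one. This proves the first assertion. Since components meet only at singular points, the second follows, using Serre's criterion for normality.

(3) Lemma 2(b), with $t=\|u\|$, shows that $a_i=O(\|u\|^{1/2})$ as $u\to\infty$ in $Z$. Hence $u/t$ and $\pi(u)/t$ have the same limits. These form the cone over the part at infinity of the projective closure of $\pi(\Sigma)$. As $\pi$ is finite, this cone has pure dimension $\dim\Sigma$.

At a singular point of $Z$, some unit conormal vector to $M$ annihilates $W$. Pass to a subsequence along which these converge, and apply Lemma 3. ∎

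## 4. Dimension and singularities of $\mathcal P_S$

The space $\mathbb A_S$ is admissible, with $V=H^0(K^2)$, because $H^1(K^2)=0$ and $|2K|$ has no base points. Proposition 4(1) gives **Theorem A(1)**.

By Serre duality, $E$ is deficient exactly when $h^0(E-K)>0$. So $\tau(\mathbb A_S)=\tau(S)$. For such $E$,
$$h^0(2K-E)=h^0\bigl(K-(E-K)\bigr)\le g,\tag{5}$$
with equality only if $E$ is canonical, since $|K|$ has no base points. Thus $\dim\operatorname{Sing}\mathcal P_S\le\tau(S)\le g$. For $g\ge3$ we have $g\le3g-5$, so Proposition 4(2) gives **Theorem A(2) for $g\ge3$**.

We will use another form of Serre duality. Let $\ell_i$ be Laurent polynomials at the $p_i$. There is a meromorphic vector field, holomorphic off $D$ and equal to $\ell_i+O(z)$ at each $p_i$, exactly when
$$\sum\operatorname{Res}_{p_i}(\ell_i\delta)=0\qquad\text{for all }\delta\in H^0(K^2(D)).$$
This field is unique. By Lemma 1, the linear relations $\sum c_i\,dF_i=0$ at $u\in\mathcal P_S$ therefore correspond bijectively to the fields
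$$v\in H^0(T(S))\quad\text{with}\quad v=c_iw_i+O(z)\text{ at each }p_i. \tag{6}$$
Every such field satisfies $\Lambda_uv\equiv0$.

Now let $S=\operatorname{div}\omega$ for a holomorphic $1$-form $\omega$, and let $u_\omega$ be the structure with developing map $\int\omega$. At each $p_i$ we may take $\psi_1^2$ proportional to $1/\omega$. So $v=1/\omega$ satisfies (6), and $u_\omega$ is singular. For $\beta\in H^0(K)$, the differential $u_\omega+\omega\beta$ has the same image in $J$ as $u_\omega$. It is therefore also a singular point of $\mathcal P_S$. These points form a $g$-dimensional family, which completes **Theorem B(1)**.

## 5. Genus two

Let $g=2$ and let $\sigma$ be the hyperelliptic involution. It preserves the uniformizing structure. We choose charts compatibly with $\sigma$, so that $z\circ\sigma=-z$ at Weierstrass points. Superscripts $+$ and $-$ denote even and odd parts under $\sigma^*$. All holomorphic $1$-forms are odd, and all holomorphic quadratic differentials are even.

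Suppose $\Sigma\subset\operatorname{Sing}\mathcal P_S$ is an irreducible surface. By Proposition 4(3) and (5), its limit directions form a union of planes $\omega H^0(K)$ with $\operatorname{div}\omega\le S$. We first study sequences approaching one such plane.

### 5.1. A linear identity

Fix a nonzero holomorphic $1$-form $\omega$ with $\operatorname{div}\omega\le S$. Write $X$ as $y^2=f(x)$ with $\omega=dx/y$, and put $r=\deg f\in\{5,6\}$. Translate $x$ so that the roots of $f$ sum to zero.

Let $b$ range over the finite $x$-coordinates of the points of $S$. Call $s\in\mathbb C$ *allowed* if $f(s)\neq0$ and $s$ differs from every $b$. Put
$$q_s=(x-s)\,\omega^2,\qquad H=H^0(T(S+\sigma S)).$$

An odd quadratic differential with at most double poles, all on $S+\sigma S$, has the form
$$U=R(x)\frac{dx^2}{y},\qquad R=Ax+B+\sum_b\Bigl(\frac{A_b}{x-b}+\frac{C_b}{(x-b)^2}\Bigr),\tag{7}$$
where $C_b=0$ if $f(b)=0$.

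The poles over $b$ are at most simple exactly when $C_b=0$. In that case $A_b$ is a fixed nonzero multiple of the residue at a chosen point over $b$. The poles over $\infty$ are at most simple exactly when $A=0$, and they are absent exactly when $A=B=0$.

**Lemma 5.** Let $s$ be allowed.

(a) The solutions $v\in H$ of $L(q_s,v)\equiv0$ are the multiples of $1/\omega$. In particular, no nonzero solution is even.

(b) If $U$ is as in (7) and $L(q_s,v_1)+L(U,1/\omega)\equiv0$ for some even $v_1\in H$, then
$$\sum_b\Bigl(\frac{A_b}{s-b}+\frac{3C_b}{2(s-b)^2}\Bigr)+\frac r{r-1}B+\frac{r(r+2)}{r^2-1}As=0.\tag{8}$$

*Proof.* (a) By Lemma 2(a), $q_sv$ is a holomorphic $1$-form. It vanishes over $x=s$, so it is a multiple of $(x-s)\omega$. Conversely,
$$L(q_s,1/\omega)=2\,dx^2/y\equiv0.\tag{9}$$

(b) Write $v_1=G(x)f(x)\partial_x$, where $G$ is rational and regular at $s$. Put $\theta=2(x-s)G+R$, so that $\theta(s)=R(s)$. Computing in the coordinate $x$ gives $L(q_s,v_1)+L(U,1/\omega)=Q\,dx^2$, where
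$$Q=2\theta'-2G+\theta\frac{f'}f=2\theta'+\theta\Bigl(\frac{f'}f-\frac1{x-s}\Bigr)+\frac R{x-s}.$$
By hypothesis, $Q$ has at most simple poles in $\mathbb C$, and $Q=O(x^{-3})$ at infinity.

Suppose $\theta$ has a pole of order $k\geq1$ at a finite point. In the first two terms of the last expression it produces a pole of order $k+1$: the leading coefficient is multiplied by $-2k$, or by $1-2k$ at a root of $f$. This pole must cancel against $R/(x-s)$. So the only finite poles of $\theta$ are simple poles at the points $b$, with residues $C_b/(2(b-s))$.

At infinity,
$$\frac{f'}f-\frac1{x-s}=\frac{r-1}x-\frac s{x^2}+O(x^{-3}).$$
A leading term $x^k$ of $\theta$ contributes $(2k+r-1)x^{k-1}$ to $Q$, while $R/(x-s)$ is bounded. Hence
$$\theta=\theta_1x+\theta_0+\sum_b\frac{C_b}{2(b-s)(x-b)} .$$
The coefficients of $x^0$ and $x^{-1}$ in $Q$ give
$$(r+1)\theta_1+A=0,\qquad (r-1)\theta_0-s\theta_1+B+As=0.$$
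Substituting in $R(s)-\theta(s)=0$ gives (8). ∎

**Lemma 6.** Let $s$ be allowed, and let $u\in\operatorname{Sing}\mathcal P_S$ be a sequence with $u/t\to q_s$ and $t\to\infty$.

(a) Far enough along the sequence, the nonzero field $v$ in (6) is unique up to scale. It can be scaled so that $v\to1/\omega$.

(b) If $u^-/\eta\to U$ for some nonzero scalars $\eta$, then $U$ satisfies (8).

*Proof.* Work modulo $\equiv$. The operators $t^{-1}\Lambda_u$ and $t^{-1}\Lambda_{u^+}$ map $H$ to a fixed finite-dimensional space, and both converge to $-L(q_s,\cdot)$. So (a) follows from Lemma 5(a).

The even part of $\Lambda_uv\equiv0$ gives
$$t^{-1}\Lambda_{u^+}(tv^+/\eta)\equiv L(u^-/\eta,v^-).$$
The right side tends to $L(U,1/\omega)$, and the limit operator is injective on even fields. Hence $tv^+/\eta$ converges to a field $v_1$ as in Lemma 5(b). ∎

### 5.2. Singular surfaces

**Proposition 7.** Let $\Sigma\subset\operatorname{Sing}\mathcal P_S$ be a closed irreducible surface. Then every $u\in\Sigma$ is even, and $S$ is a sum of effective canonical divisors.

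*Proof.* **Step 1.** *For all but finitely many $s$, the odd part $u^-$ is bounded along every sequence as in Lemma 6.*

Suppose $\|u^-\|\to\infty$. We pass to subsequences freely. Since $\pi(u)$ is even, (3) and Lemma 2(b) give $u^-=O(|t|^{1/2})$.

Choose a point over each $b$, and apply Lemma 2(b) there to both $u$ and $\sigma^*u$. If one of them has no pole there, take $m=0$ for it. Their constant terms differ by $O(|t|^{1/2})$, so suitable square roots of these terms differ by $O(1)$. The residue of $2u^-$ at this point is therefore
$$k_b\sqrt{u_0}+O(1),\qquad k_b\in\mathbb Z,\quad|k_b|\le2\max n_i .\tag{10}$$
We may assume that each $k_b$ is constant, and that $u^-/\sqrt t$ has a limit $U$.

This limit has at most simple poles. It has none over $\infty$, by Lemma 2(b), because $q_s$ vanishes there. By (10), $A_b=\kappa_bk_b\sqrt{s-b}$, where $\kappa_b\ne0$ is independent of $s$. Lemma 6(b) gives
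$$\sum_b\frac{\kappa_bk_b}{\sqrt{s-b}}=0.$$
If some $k_b\ne0$, every branch of this algebraic function of $s$ is unbounded near that $b$. So it has only finitely many zeros. There are finitely many possible tuples $(k_b)$. After excluding finitely many $s$, we conclude that all $k_b=0$.

The polar parts of $u^-$ over finite $x$ are now bounded, and its double-pole coefficients are constant. So a limit of $u^-/\|u^-\|$ has the form $B\,dx^2/y$ with $B\ne0$. This contradicts Lemma 6(b).

**Step 2.** *The function $u^-$ is constant on $\Sigma$.*

Let $\overline\Sigma$ be the normalization, in the field $\mathbb C(\Sigma)$, of the projective closure of $\pi(\Sigma)$. The vector-valued rational function $u^-$ on $\overline\Sigma$ is regular over $V$. Each boundary curve of $\overline\Sigma$ maps onto a line $\mathbb P(\omega H^0(K))$ at infinity, with $\operatorname{div}\omega\le S$.

If $u^-$ had a pole along such a curve, it would be unbounded along sequences approaching a general point of that curve. Step 1 excludes this. So $u^-$ is regular on the normal projective surface $\overline\Sigma$, and hence constant.

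**Step 3.** Let $U$ be this constant, and fix a plane $\omega H^0(K)$ of limit directions. Lemma 6(b), with $\eta=1$, shows that $U$ satisfies (8) for every allowed $s$. All coefficients in (7) therefore vanish, so $U=0$. Comparing the double poles of $u$ and $\sigma^*u$ gives $\sigma S=S$.

Take a sequence in $\Sigma$ as in Lemma 6. Since $u$ is even, $\sigma$ preserves the line spanned by $v$. Since $v\to1/\omega$, the field $v$ is eventually odd.

Suppose $p_i$ is a Weierstrass point with $n_i$ odd. An odd vector field has only even powers of $z$ at $p_i$, whereas $w_i=z^{-n_i}+\cdots$. So $c_i=0$ in (6), and $v$ vanishes at $p_i$. This is impossible, because the limit $1/\omega$ has no zeros.

Thus $S$ is $\sigma$-invariant and has even multiplicity at each Weierstrass point. It is therefore a sum of effective canonical divisors. ∎

Propositions 7 and 4(2) complete the proof of **Theorem A(2)**.

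### 5.3. Proof of Theorem A(3)

Let $S$ be a sum of effective canonical divisors. Let $\mathbb A^+\subset\mathbb A_S$ and $\mathcal P^+\subset\mathcal P_S$ be the subsets of even elements.

**The even component.** At a Weierstrass point of $S$, the polynomial $\Phi_{n_i}$ has odd weight, and all its variables of odd weight vanish on $\mathbb A^+$. So its equation holds identically on $\mathbb A^+$. The equations at two conjugate points coincide on $\mathbb A^+$. Hence $\mathcal P^+$ is defined by the equations at one point from each conjugate pair. If there are no pairs, then $\mathcal P^+=\mathbb A^+\cong\mathbb C^3$.

With respect to these chosen points, $\mathbb A^+$ is admissible with $V=H^0(K^2)$. Identify $V$ with the quadratic forms on $X/\sigma=\mathbb P^1$. The chosen points are unramified and have distinct images, so Hermite interpolation gives $\tau(\mathbb A^+)=0$.

By Proposition 4, $\mathcal P^+$ is irreducible of dimension $3$. It is therefore a component of $\mathcal P_S$. Its degree over $V$ is smaller than $\prod(n_i+1)$, so there is at least one other component.

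**Reduction to a local statement.** Choose the splitting (3) to be $\sigma$-equivariant. Then $\mathbb A^+$ is defined by homogeneous linear equations in the $a_i$. The cone of $\mathcal P^+$ constructed in Proposition 4 is thus a component of the cone of $\mathcal P_S$. Both cones are reduced complete intersections.

We use the Peskine–Szpiro linkage theorem [Ei, Theorem 21.23]: if $I$ is an ideal of height zero in a Gorenstein local ring $\mathcal O$, and $\mathcal O/I$ is Cohen–Macaulay, then so is $\mathcal O/(0:I)$. It shows that the union of the remaining components of the cone is Cohen–Macaulay. This union is a cone, so it is connected, and hence connected in codimension one.

Suppose $\mathcal P_S$ has at least two components other than $\mathcal P^+$. Then two of these meet along a surface $\Sigma\subset\operatorname{Sing}\mathcal P_S$. By Proposition 7, $\Sigma\subset\mathcal P^+$. So at least three components pass through every point of $\Sigma$. We show that this is impossible.

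**The Hessian.** Take a sequence $u\in\Sigma$ as in Lemma 6. As in Step 3 above, $u$ is even and $v$ is odd. Let $\sum c_i\,dF_i=0$ be the corresponding relation, and put $F=\sum c_iF_i$.

This relation is unique up to scale. So near $u$, some $d-1$ of the equations define a smooth fourfold with tangent space $T_u=\bigcap\ker dF_i$, and $\mathcal P_S$ is the hypersurface $F=0$ in it. Since three components pass through $u$, the function $F$ vanishes to order at least $3$ on this fourfold. Since $dF=0$ on all of $W$ at $u$, it follows that the Hessian $d^2F$ vanishes on $T_u\times T_u$.

Put $\delta=\Lambda_uv$, an odd element of $W$. The operator $\Lambda_u$ is skew-adjoint for the residue pairing and annihilates $\psi_1^2$. Hence
$$dF_i(\delta)=\operatorname{Res}_{p_i}(\psi_1^2\Lambda_uv)=0,$$
so $\delta\in T_u$. There are therefore constants $\dot c_i$ with
$$d^2F(\delta,\cdot)+\sum\dot c_i\,dF_i=0\quad\text{on }W.$$

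Let $\dot w_i$ be the derivative of $w_i$ in the direction $\delta$. By Lemma 1(b) and Serre duality, some $\dot v\in H^0(T(S))$ equals $c_i\dot w_i+\dot c_iw_i+O(z)$ at each $p_i$. Differentiating Lemma 1(c) gives $\Lambda_u\dot w_i\equiv L(\delta,w_i)$. Consequently,
$$t^{-1}\Lambda_u\dot v\equiv L(\delta/t,v).$$

The right side is even, so we may replace $\dot v$ by its even part. By (9), $\delta/t\to U=-2\,dx^2/y$. As in Lemma 6, $\dot v$ converges to an even field $v_1$ with $L(q_s,v_1)+L(U,1/\omega)\equiv0$. But this $U$ violates (8). This contradiction proves Theorem A(3). ∎

## 6. Topology

The next argument combines Bott's proof of the Lefschetz theorem [Bo] with Broughton's idea of tameness at infinity [Br]. Lemma 3 supplies the tameness.

**Proposition 8.** If $\mathbb A$ is admissible, $N\ge1$ and $\tau(\mathbb A)=0$, then $Z$ is $(N-1)$-connected.

*Proof.* If $V\to H^0(K^2|_S)$ is onto, then so is $\mathbb A\to J$. In that case $Z$ is the product of $M$ and an affine space, hence contractible.

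Otherwise the restriction is injective, since $\tau(\mathbb A)=0$. Then $\mathbb A$ embeds in $J$ with codimension $n-N$, where $n=\deg S$, and $Z=M\cap\mathbb A$. Choose an affine surjection $\Psi:J\to\mathbb C^{n-N}$ with zero set $\mathbb A$. Put $h=\|\Psi\|^2$ on $M$. Give $M$ the complete metric induced by a Hermitian norm on $J$.

*Claim: for each $R>0$ there is $c>0$ such that $\|\nabla h\|\ge c\sqrt h$ on $\{h\le R\}$ outside a compact set.*

If not, there is a sequence $u\to\infty$ with $0<h\le R$ along which the covectors $\langle d\Psi,\Psi/\|\Psi\|\rangle$ tend to zero on $T_uM$. Along a subsequence they converge to a nonzero covector that annihilates $W$ and is a limit of conormal vectors. Since $\Psi(u)$ is bounded, we may also assume $u/\|u\|\to q\in W\setminus\{0\}$. Lemma 3 now contradicts $\tau(\mathbb A)=0$. This proves the claim.

The real polynomial function $h$ has finitely many critical values. Choose $\varepsilon>0$ below all the positive ones. The claim and the Łojasiewicz inequality give $\|\nabla h\|\ge c'h^\vartheta$ on $\{h\le\varepsilon\}$, for some $c'>0$ and $\frac12\le\vartheta<1$. Downward gradient lines there have length $O(h^{1-\vartheta})$. So the flow gives a deformation retraction of $\{h\le\varepsilon\}$ onto $Z$.

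By the claim, the critical set of $h$ on $M\setminus Z$ is compact. The Levi form of $\log h$ is pulled back from $\mathbb P^{n-N-1}$. At each point it therefore vanishes on a complex subspace of dimension at least $N+1$.

Let $\chi$ be a cutoff function, compactly supported in $\{h>\varepsilon\}$ and equal to $1$ near that critical set. For small $\eta>0$ and a small generic real linear function $\ell$, consider
$$\log h-\chi\cdot(\eta\|u\|^2+\ell(u)).$$
This is a Morse function, and its critical points lie in the region where $\chi$ is identically $1$. At each of them the Levi form is negative definite on a subspace of dimension $N+1$. So each has index at least $N+1$.

On each set $\{\varepsilon\le h\le R\}$, the claim bounds the gradient from below outside a compact set. Morse theory therefore applies. Up to homotopy, $M$ is obtained from $Z$ by attaching cells of dimension at least $N+1$. Since $M\cong\mathbb C^n$ is contractible, $Z$ is $(N-1)$-connected. ∎

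**Proof of Theorem B(2).** Put $N=3g-3$ and $\tau=\tau(S)<N$. Let $\mathbb A'\subset\mathbb A_S$ be the preimage under $\pi$ of a general affine subspace of $V$ of codimension $\tau$, with direction $V'$.

Each map $V\to H^0(K^2|_E)$ is either onto or has kernel of dimension at most $\tau$. Its restriction to $V'$ is therefore onto or injective. So $\mathbb A'$ is admissible with $\tau(\mathbb A')=0$. By Proposition 8, $Z'=\mathcal P_S\cap\mathbb A'$ is $(N-\tau-1)$-connected.

We use the following Lefschetz theorem [GM, Part II, §1.2]. Let $Z$ be a local complete intersection of pure dimension $N$, mapping to projective space with finite fibres. Let $Z'$ be the preimage of a general linear subspace of codimension $\tau$. Then $\pi_k(Z')\to\pi_k(Z)$ is bijective for $k<N-\tau$. Applied to $\pi:\mathcal P_S\to V\subset\mathbb P^N$, this proves the assertion. ∎

**Proof of Theorem B(3).** A general point of $X$ is not an inflection point of a given linear series. Choosing the $p_i$ one at a time gives
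$$h^0(2K-E)=\max(0,3g-3-\deg E)\qquad\text{for all }0<E\le S.$$
Hence $\tau(S)=0$ for general points.

If $\tau(S)=0$, the singular locus is finite by B(1), and $\mathcal P_S$ is $(N-1)$-connected by B(2). An affine variety of dimension $N$ has the homotopy type of a CW complex of dimension at most $N$ [Ha]. So $\mathcal P_S$ is homotopy equivalent to a wedge of $N$-spheres. ∎

## 7. Holonomy: proof of Theorem C

Let $u$ be a smooth point of $\mathcal P_S$, and let $\delta$ be a tangent vector there. Identify $\mathfrak{sl}_2$ with the quadratic vector fields in a variable $\zeta$. Take local solutions $\psi_1,\psi_2$ with Wronskian $1$. By variation of constants, the derivative of the holonomy is, up to sign, the class of the $\operatorname{ad}\rho$-valued form
$$\Omega_\delta=\delta\,(\psi_1\zeta-\psi_2)^2\partial_\zeta\;dz .$$
At $p_i$, use constant multiples of the Frobenius solutions of §2. Then
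$$\delta\psi_1^2=O(z^{-n_i-1}),\qquad\delta\psi_1\psi_2=O(1),\qquad\delta\psi_2^2=O(z^{n_i+1}).\tag{11}$$
The form $\Omega_\delta$ has no residue, because $dF_i(\delta)=0$.

**Isotropy.** By the bilinear relation for forms of the second kind, the cup product of $[\Omega_\delta]$ and $[\Omega_{\delta'}]$ is a constant times
$$\sum_i\operatorname{Res}_{p_i}\Bigl\langle\int\Omega_\delta,\ \Omega_{\delta'}\Bigr\rangle.$$
The Killing form pairs the first coefficient in (11) with the third, and the second with itself. With termwise primitives, all these products are holomorphic. So the cup product vanishes.

**Injectivity.** Suppose $[\Omega_\delta]=0$. Then $\Omega_\delta$ has a global meromorphic primitive. Using this primitive in the formula
$$v(z)=\frac12\int^z\bigl(\psi_1(\xi)\psi_2(z)-\psi_2(\xi)\psi_1(z)\bigr)^2\delta(\xi)\,d\xi$$
gives a meromorphic vector field on $X$, holomorphic off $D$, with $\Lambda_uv=\delta$.

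At $p_i$, choose $c_i$ so that $v-c_iw_i$ has no $z^{-n_i}$ term. We have $\Lambda_u(v-c_iw_i)\equiv0$ and
$$\Lambda_uz^k=(k-1)(k+n_i)(k-n_i-2)z^{k-3}+\cdots .$$
Inspecting the leading term gives $v-c_iw_i=O(z)$. So $v$ satisfies (6). Since $u$ is a smooth point, $v=0$, and hence $\delta=0$.

**Generic irreducibility.** The structures with reducible holonomy form a closed analytic subset. It suffices to show that this subset contains no component.

Squares of holomorphic $1$-forms form a cone of dimension $g<3g-3$. Choose $q\in H^0(K^2)$ outside this cone. Every component maps onto $V$, so it contains a sequence with $u/t\to q$. Suppose that all these $u$ have reducible holonomy.

Each $u$ then has a solution $\psi$ spanning a monodromy-invariant line. Fix a nonzero holomorphic $1$-form $\omega$. Then $\gamma=d\log(\psi\sqrt\omega)$ is a global meromorphic $1$-form with simple poles and residues in $\frac12\mathbb Z$. Negative residues occur only at the $p_i$, where they are at least $-n_i/2$. Since the residues sum to zero, both they and the number of poles are uniformly bounded.

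Write $\gamma=\gamma_0+\alpha$, where $\alpha$ is holomorphic and $\gamma_0$ has purely imaginary periods. The form $\gamma_0$ is a linear combination, with bounded coefficients, of derivatives of the Green function. Pass to a subsequence along which the poles converge. Then $\gamma_0$ is uniformly bounded on a small disc away from their limits and from the zeros of $\omega$. On a smaller disc,
$$u=(\psi'/\psi)'+(\psi'/\psi)^2=\alpha^2+O(1+\|\alpha\|).$$
Hence $\alpha/\sqrt t$ is bounded, and any limit of it has square $q$. This is a contradiction.

Finally, for irreducible $\rho$ the symplectic space $H^1(X,\operatorname{ad}\rho)$ has dimension $6g-6$. An isotropic subspace of dimension $3g-3$ is therefore Lagrangian. ∎

## 8. Additional singularities

The method also applies to equations with further prescribed singularities, regular or irregular, in any genus. Here we fix any unbranched projective structure on $X$ as reference.

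**Corollary 9.** Let $X$ have any genus $g$. Let $\Delta$ be an effective divisor disjoint from $S$, with $2g+\deg\Delta\ge5$. Let $u^\circ$ be a meromorphic quadratic differential of the form (1) at each $p_i$. Then the members of $u^\circ+H^0(K^2(\Delta+D))$ for which every $p_i$ is a branch point form an irreducible normal complete intersection of dimension $3g-3+\deg\Delta$.

*Proof.* Since $\deg(2K+\Delta)\ge2g+1$, the family is admissible with $N=3g-3+\deg\Delta$. A deficient $E$ satisfies $h^0(E-K-\Delta)>0$. Hence $h^0(2K+\Delta-E)\le g\le N-2$, and Proposition 4 applies. ∎
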